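\documentclass[letterpaper,reqno,11pt]{article}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title{An elementary proof of the discretized Elekes--R\'onyai theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Raz and Zahl showed that an analytic function which is not locally of the form $h(a(x)+b(y))$ expands every dense subset of a product of non-concentrated sets. They also showed that a non-concentrated planar set has a large image under one of any three maps whose web has non-zero Blaschke curvature. Their proofs rest on Shmerkin's nonlinear projection theorem, which in turn rests on Bourgain's.

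We give a short proof of both theorems, and of the corresponding statement for Hausdorff dimension, without appealing to a discretized projection or sum-product theorem. The one substantial input is the Balog--Szemer\'edi--Gowers theorem. A counterexample would produce an approximate group that is nearly invariant under many dilations. An application of Cramer's rule shows that it is then nearly invariant under all of them, and this forces the counterexample to be almost full-dimensional.
\end{abstract}

\section{Introduction}
This paper gives a new proof of three results of Raz and Zahl \cite{RZ}. (1) The discretized Elekes--R\'onyai theorem. (2) Its counterpart for Hausdorff dimension. (3) The projection theorem for curved planar 3-webs. We first recall the statements, and then describe the earlier proofs and how the present one differs from them.

\subsection{Expanding functions}
\begin{defn}
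A real polynomial $P(x,y)$ is a \emph{polynomial special form} if it equals $h(a(x)+b(y))$ or $h(a(x)b(y))$ for real polynomials $h,a,b$. An analytic function $P$ on a connected open set $U\subset\RR^2$ is an \emph{analytic special form} if, on each component of $\{P_xP_y\neq0\}$, it equals $h(a(x)+b(y))$ for some analytic $h,a,b$.
\end{defn}

For finite sets, special forms are the only obstruction to growth \cite{ER}.

\begin{thm}[Elekes--R\'onyai]\label{ERthm}
Let $P$ be a real bivariate polynomial and let $C\geq1$. Suppose that for arbitrarily large $N$ there are sets $A,B\subset\RR$ of cardinality $N$ with $\#P(A\times B)\leq CN$. Then $P$ is a polynomial special form.
\end{thm}

The next two results are Theorems 1.18 and 1.20 of \cite{RZ}. In both, the gain does not depend on $P$.

\begin{thm}[Raz--Zahl]\label{mainThm}
Given $0<\kappa\leq\alpha<1$, there is $\eps=\eps(\alpha,\kappa)>0$ with the following property. Let $P$ be analytic (resp.~polynomial) on a connected open set $U\supset[0,1]^2$, and not an analytic (resp.~polynomial) special form. Then there is $\eta=\eta(\alpha,\kappa,P)>0$ such that for all small $\delta>0$, whenever $A,B\subset[0,1]$ are unions of intervals of length $\delta$ with
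\begin{equation}\label{ABnoncon}
|A\cap J|,\ |B\cap J|\leq|J|^\kappa\delta^{1-\alpha-\eta}\quad\text{for every interval }J,
\end{equation}
and $E\subset A\times B$ is a union of squares of side $\delta$ with $|E|\geq\delta^{2-2\alpha+\eta}$, we have
\[
|P(E)|\geq\delta^{1-\alpha-\eps}.
\]
\end{thm}

\begin{thm}[Raz--Zahl]\label{dimThm}
Given $0<\alpha<1$, there is $c=c(\alpha)>0$ such that $\dim P(A\times B)\geq\alpha+c$ for every $P$ as in Theorem \ref{mainThm} and all Borel sets $A,B\subset[0,1]$ of Hausdorff dimension at least $\alpha$.
\end{thm}

\subsection{Three projections and Blaschke curvature}
Where $P_xP_y\neq0$, define
\[
\Omega_P=\partial_x\partial_y\log|P_y/P_x|.
\]
If $\phi_1,\phi_2,\phi_3$ are smooth functions with pairwise independent gradients, we can use $(x,y)=(\phi_1,\phi_2)$ as local coordinates and write $\phi_3=P(x,y)$. The \emph{Blaschke curvature} \cite{Bl} of the triple is then the form $-2\Omega_P\,dx\wedge dy$. The case $\kappa=\alpha$ of the following statement is \cite[Theorem 1.11]{RZ}.

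\begin{thm}[Raz--Zahl]\label{webThm}
Given $0<\kappa\leq\alpha<2$, there is $c=c(\alpha,\kappa)>0$ with the following property. Let $\phi_1,\phi_2,\phi_3$ be smooth functions on an open set $U\subset\RR^2$, with pairwise independent gradients and non-zero Blaschke curvature at every point. Let $U_0\subset U$ be compact and let $\delta>0$ be small. Suppose $X\subset U_0$ is a union of squares of side $\delta$, with $|X|\geq\delta^{2-\alpha+c}$ and $|X\cap B|\leq r^\kappa\delta^{2-\alpha-c}$ for every ball $B$ of diameter $r\geq\delta$. Then
\[
\max_i|\phi_i(X)|\geq\delta^{1-\alpha/2-c}.
\]
\end{thm}

All three theorems will be deduced from one local estimate. Below, $\cE_\delta(X)$ is the number of cells of the $\delta$-grid that meet $X$.

\begin{prop}\label{localProp}
Given $0<\alpha<1$ and $0<\kappa\leq1$, there are $\eta,\delta_0>0$ such that the following is true for $0<\delta<\delta_0$. Let $P$ be smooth on a rectangle $Q\subset[0,1]^2$, with
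\begin{equation}\label{hypP}
\|P\|_{C^2(Q)}\leq\delta^{-\eta},\qquad |P_x|,\ |P_y|,\ |\Omega_P|\geq\delta^\eta\ \text{ on }Q.
\end{equation}
Let $E\subset Q$ satisfy
\begin{equation}\label{hypE}
\cE_\delta(E)\geq\delta^{-2\alpha+\eta},\qquad \cE_\delta(E\cap S)\leq r^\kappa\delta^{-2\alpha-\eta}\ \text{ for every square $S$ of side }r\in[\delta,1].
\end{equation}
Then $\cE_\delta(\phi_i(E))>\delta^{-\alpha-\eta}$ for at least one of the functions $\phi_1=x$, $\phi_2=y$, $\phi_3=P$.
\end{prop}

\subsection{Earlier proofs}
The argument in \cite{RZ} has three layers. At the bottom is Bourgain's discretized projection theorem \cite{B10}, which grew out of his sum-product theorem \cite{B03}. Next is Shmerkin's nonlinear version \cite{Shm}, obtained by a multiscale analysis. Finally, Raz and Zahl solve $P(x,y)=P(x',y')$ for $y'$ and apply Shmerkin's theorem to the resulting family of maps, after removing the region where that family degenerates.

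O'Regan, Shmerkin and Wang \cite{OSW} have greatly shortened the bottom layer; see also \cite{GKZ} for the sum-product theorem. In another direction, explicit gains in Theorem \ref{dimThm} were found by Pham \cite{Ph} for large $\alpha$, by Demeter and O'Regan \cite{DO} for $P=x(x+y)$, and by Li, Pham, Pham and Shen \cite{LPPS} in general. The last paper obtains the lower bound $4\alpha/3$ for $\alpha\leq2/3$ from incidence estimates for transversal families of curves. Our gains are much smaller than these, and our purpose is only simplicity.

The proof below replaces all three layers. The only result quoted in the proof of Proposition \ref{localProp} is the Balog--Szemer\'edi--Gowers theorem. Afterwards we use Frostman's lemma for Theorem \ref{dimThm}, and we use Theorem \ref{ERthm} once, to recognize that a polynomial with $\Omega_P\equiv0$ is a polynomial special form.

\subsection{Proof ideas}
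Suppose that all three images of $E$ are small. On a square $I\times J$ of side $r$, viewed at resolution $r^2$, the function $P$ is linear, and $P_y/P_x$ is essentially a constant $\lambda_{IJ}$. The Balog--Szemer\'edi--Gowers theorem then gives an approximate group $H$ that models $\phi_1(E)\cap I$, while $\lambda_{IJ}^{-1}H$ models $\phi_2(E)\cap J$.

Now travel around the four squares $I\times J$, $I'\times J$, $I'\times J'$, $I\times J'$. We return to $H$ dilated by
\[
\tau=\frac{\lambda_{IJ'}\lambda_{I'J}}{\lambda_{I'J'}\lambda_{IJ}},
\]
so $\tau H$ is covered by few translates of $H$. The logarithm of $\tau$ is the integral of $\Omega_P$ over the enclosed rectangle. As $J'$ varies, $\tau$ therefore ranges over a non-concentrated set.

The numbers $t$ for which $tH$ is covered by few translates of $H$ behave like a field. Every $t\in[0,1]$ is a rational expression of bounded length in the numbers $\tau$, and so has this property too. It follows that if the images of $E$ branch at one scale, then they branch fully at the next. By induction they are almost one-dimensional, which contradicts $\alpha<1$.

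Several of these ideas are borrowed. Linearizing between the scales $r$ and $r^2$ is standard in the study of nonlinear projections \cite{Or,KS,Shm}, and the ring-like behaviour of the good dilations is familiar from \cite{BKT,B10}. Section \ref{groupSec} is closest to the argument of Edgar and Miller \cite{EM} as made quantitative in \cite{OSW}. From there we take the plan of projecting a Cartesian power, the use of the integers, and the rescaling of the measure. Those papers eliminate the coefficients of the projection one at a time. We solve for all of them at once, by the determinant trick from commutative algebra. To our knowledge, this step and the argument of Section \ref{localSec} are new in this context.

\subsection{Structure of the paper}
Section \ref{groupSec} treats dilates of approximate groups, and Section \ref{localSec} proves Proposition \ref{localProp}. Theorems \ref{mainThm} and \ref{dimThm} are deduced in Section \ref{analyticSec}, and Theorem \ref{webThm} in Section \ref{webSec}. There we also recover the energy dispersion estimate \cite[Proposition 3.4]{RZ}, on which the pinned distance theorems of \cite{RZ} are based. We do not repeat the derivation of those theorems, nor do we treat the theorem of \cite{RZ} on four projections.

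\subsection{Notation}
We write $|X|$ for Lebesgue measure and $\#X$ for cardinality. Rectangles have sides parallel to the axes. An \emph{$r$-cell} is an interval $[kr,(k+1)r)$ with $k\in\ZZ$, or a product of such intervals, and $\cE_r(X)$ counts the $r$-cells that meet $X$. This is comparable to the $r$-covering number. The notation $f\lesssim g$ means $f\leq Cg$ with $C$ independent of $\delta$. For $t\in\RR$, the set $tH$ is the dilate $\{th\colon h\in H\}$.

\section{Dilates of an approximate group}\label{groupSec}
The goal of this section is Proposition \ref{ringProp}. It says that an approximate group which tolerates a non-concentrated set of dilations tolerates every dilation in $[0,1]$.

\subsection{Covering by translates}
For $X,Y\subset\RR$, let $[X:Y]$ be the least number of translates of $Y$ that cover $X$. Clearly $[X:Z]\leq[X:Y][Y:Z]$, and $[tX:tY]=[X:Y]$ for $t\neq0$. A \emph{$K$-approximate group} is a non-empty bounded open set $H\subset\RR$ with $H=-H$ and $[H+H:H]\leq K$.

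\begin{thm}[Balog--Szemer\'edi--Gowers]\label{BSG}
There is an absolute constant $C$ with the following property. Let $K\geq2$ and $\sigma>0$. Let $A,B,S\subset\RR$ be bounded open sets of measure at most $K\sigma$, with
\[
|\{(a,b)\in A\times B\colon a+b\in S\}|\geq\sigma^2/K.
\]
Then there is a $K^C$-approximate group $H$ with $|H|\leq K^C\sigma$, such that each of $A$ and $B$ meets some translate of $H$ in a set of measure at least $K^{-C}\sigma$.
\end{thm}

By Cauchy--Schwarz, the hypothesis gives $\|1_A*1_B\|_2^2\geq K^{-6}|A|^{3/2}|B|^{3/2}$. The statement is therefore \cite[Theorem 5.2]{T} followed by \cite[Theorem 4.6]{T}, for the group $\RR$. We also need Ruzsa's covering lemma.

\begin{lem}\label{cover}
Let $X,S\subset\RR$ be bounded, with $S$ open and non-empty, and let $H,H'$ be $K$-approximate groups.
\begin{itemize}
\item[(i)] $[X:S-S]\leq|X+S|/|S|$.
\item[(ii)] If $S$ lies in a translate of $H$, then $[H:S-S]\leq K|H|/|S|$. If $S$ also lies in a translate of $H'$, then $[H:H']\leq K^2|H|/|S|$.
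\end{itemize}
\end{lem}
\begin{proof}
Take a maximal set of points $x\in X$ for which the sets $x+S$ are disjoint. There are at most $|X+S|/|S|$ of them, and by maximality the sets $x+S-S$ cover $X$. For (ii), note that $|H+S|\leq K|H|$ and $S-S\subset H'+H'$.
\end{proof}

Given a $K$-approximate group $H$, put $N(t)=[tH:H]$. Then $N(0)=N(1)=1$, and
\begin{equation}\label{rules}
N(tu)\leq N(t)N(u),\qquad N(t\pm u)\leq KN(t)N(u),\qquad N(1/t)\leq K^2N(t)/|t|\quad(t\neq0).
\end{equation}
The first two bounds are immediate. For the third, Lemma \ref{cover}(i) gives
\[
N(1/t)=[H:tH]\leq K[H:tH-tH]\leq K\frac{|H+tH|}{|tH|}\leq\frac{K^2N(t)}{|t|}.
\]

\subsection{From many dilations to all dilations}
The next lemma is a form of Marstrand's theorem modulo 1, proved by Kaufman's Fourier method \cite{Ka}.

\begin{lem}\label{span}
Let $0<\beta\leq1$, $d=\lceil4/\beta\rceil$ and $R=3^d$. Let $\nu$ be a probability measure on $[0,1]$ with $\nu(V)\leq|V|^\beta$ for all intervals $V$, and let $T=\supp\nu-\supp\nu$. Then there are $v_1,\dots,v_d\in[0,R]$ with
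\begin{equation}\label{spanEq}
\RR=\ZZ+v_1T+\dots+v_dT.
\end{equation}
\end{lem}
\begin{proof}
For each integer $k\neq0$,
\[
\frac1R\int_0^R|\hat\nu(kv)|^2\,dv\leq\iint\min\Big(1,\frac{1}{|kR||y-z|}\Big)\,d\nu(y)\,d\nu(z)\leq3|kR|^{-\beta/2},
\]
as one sees by splitting the integral at $|y-z|=|kR|^{-1/2}$. Hence the average of
\[
\sum_{k\neq0}\ \prod_{i=1}^d|\hat\nu(kv_i)|^2
\]
over $v\in[0,R]^d$ is at most $3^d\sum_{k\neq0}|kR|^{-2}<1$. Fix $v$ for which this sum is less than 1.

Let $y_i,z_i$ be independent with law $\nu$. The terms of the sum are the Fourier coefficients, at the frequencies $k\neq0$, of the law of $\sum_iv_i(y_i-z_i)$ modulo 1. That law thus has a continuous and strictly positive density. It is supported on the image in $\RR/\ZZ$ of the compact set $v_1T+\dots+v_dT$, so this image is the whole circle.
\end{proof}

\begin{prop}\label{ringProp}
Let $0<\kappa\leq1$ and $K\geq2$, and let $H$ be a $K$-approximate group. Let $\nu$ be a probability measure on $[-K,K]$ with $\nu(V)\leq K|V|^\kappa$ for all intervals $V$. If $[tH:H]\leq K$ for all $t\in\supp\nu$, then $[tH:H]\leq K^{O_\kappa(1)}$ for all $t\in[0,1]$.
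\end{prop}
\begin{proof}
Call $t$ \emph{good} if $N(t)\leq K^{O_\kappa(1)}$. By \eqref{rules}, goodness survives $O_\kappa(1)$ additions, subtractions, multiplications, and divisions by good numbers of absolute value at least $K^{-O_\kappa(1)}$. In particular, integers of size $O_\kappa(1)$ are good.

We first remove the constant $K$ from the hypothesis on $\nu$. The ratio $\nu([a,b])/(b-a)^{\kappa/2}$ is continuous and tends to 0 as $b-a\to0$, so it has a maximum over $-K\leq a<b\leq K$. At the maximum, $a,b\in\supp\nu$. Comparison with $[-K,K]$ gives $K(b-a)^{\kappa/2}\geq(2K)^{-\kappa/2}$, so $b-a\geq K^{-O_\kappa(1)}$. Restrict $\nu$ to $[a,b]$, normalize it, and push it forward by $t\mapsto(t-a)/(b-a)$. By maximality, the new measure satisfies the hypothesis of Lemma \ref{span} with $\beta=\kappa/2$. Its support consists of good numbers. We thus obtain \eqref{spanEq}, where $T\subset[-1,1]$ consists of good numbers.

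Now apply \eqref{spanEq} to the numbers $(d+1)v_i$:
\[
(d+1)v_i=p_i+\sum_{j=1}^dt_{ij}v_j,\qquad p_i\in\ZZ,\quad t_{ij}\in T,\quad i=1,\dots,d.
\]
Here $|p_i|\leq(2d+1)R$. View these equations as a linear system for $v_1,\dots,v_d$. The matrix $(t_{ij})$ has norm at most $d$, so $(d+1)\mathrm{Id}-(t_{ij})$ has determinant of absolute value at least 1. By Cramer's rule, every $v_i$ is good. Finally, \eqref{spanEq} writes each $t\in[0,1]$ as $p+\sum_iv_it_i$ with $t_i\in T$ and $|p|\leq dR+1$. Hence $t$ is good.
\end{proof}

\section{Curvature and branching}\label{localSec}
Here we prove Proposition \ref{localProp}. Fix integers $j_0=\lceil8/\kappa\rceil$ and $M>j_0/(1-\alpha)$. We take $\eta$ small in terms of $\alpha$ and $\kappa$, with $1/\eta$ a multiple of $M$, and then take $\delta$ small. Write $f\lessapprox g$ if $f\leq\delta^{-C\eta}g$, where $C$ depends only on $\alpha$ and $\kappa$. Write $f\approx g$ if $f\lessapprox g\lessapprox f$.

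Suppose the proposition fails, so that $\cE_\delta(\phi_i(E))\lessapprox\delta^{-\alpha}$ for $i=1,2,3$. The hypotheses will only be used up to $\lessapprox$. We may therefore change $\delta$ by a factor of at most 2 and assume that $\delta^{-\eta}$ is an integer. The cells at the scales
\[
\cR=\{1,\delta^\eta,\delta^{2\eta},\dots,\delta\}
\]
are then nested. We may also assume that $E$ has at most one point in each $\delta$-cell.

\subsection{The three images branch alike}
\begin{lem}\label{uniform}
After replacing $E$ by a subset, there are positive numbers $n(r)$, $r\in\cR$, such that for all $\rho\leq r$ in $\cR$ and $i=1,2,3$:
\begin{itemize}
\item[(a)] $\cE_r(\phi_i(E))\lessapprox n(r)$, and $\cE_\rho(\phi_i(E)\cap I)\lessapprox n(\rho)/n(r)$ for every $r$-cell $I$;
\item[(b)] $\cE_r(E)\gtrapprox n(r)^2$;
\item[(c)] $n(r)\gtrapprox r^{-\kappa/2}$, and $n(\delta)=\delta^{-\alpha}$.
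\end{itemize}
\end{lem}
\begin{proof}
For $p\in E$, let $m_i(p,r)=\cE_\delta(\phi_i(E)\cap I)$, where $I$ is the $r$-cell containing $\phi_i(p)$. These $3\#\cR$ numbers lie in $[1,1/\delta]$. By pigeonholing, there are powers of two $m_i(r)$ and a set $E'\subset E$, with
\[
\#E'\geq|\log\delta|^{-O(1/\eta)}\#E\gtrapprox\delta^{-2\alpha},
\]
such that $m_i(r)\leq m_i(p,r)<2m_i(r)$ for all $p\in E'$. Consequently, for every $r$-cell $I$,
\begin{equation}\label{mBounds}
\cE_r(\phi_i(E'))\lessapprox\delta^{-\alpha}/m_i(r),\qquad\cE_\rho(\phi_i(E')\cap I)\leq2m_i(r)/m_i(\rho).
\end{equation}

Since $Q$ is a rectangle, \eqref{hypP} shows that each map $(\phi_i,\phi_j)$ with $i\neq j$ is bi-Lipschitz on $Q$, with constant $\lessapprox1$. Hence for any $i\neq j$, any $k\neq l$, and any planar $r$-cell $S$,
\begin{equation}\label{pairBounds}
\cE_r(E')\lessapprox\frac{\delta^{-2\alpha}}{m_i(r)m_j(r)},\qquad\#(E'\cap S)\lessapprox m_k(r)m_l(r).
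\end{equation}
Multiplying these bounds and using $\#E'\gtrapprox\delta^{-2\alpha}$ gives $m_i(r)m_j(r)\lessapprox m_k(r)m_l(r)$. Thus $m_1(r)\approx m_2(r)\approx m_3(r)$.

Put $n(r)=\delta^{-\alpha}/m_1(r)$ and replace $E$ by $E'$. Then (a) is \eqref{mBounds}, and (b) follows from the second bound in \eqref{pairBounds}. The first bound in \eqref{pairBounds} and \eqref{hypE} give $\delta^{-2\alpha}\lessapprox n(r)^2r^\kappa\delta^{-2\alpha}$. Together with $m_1(\delta)=1$, this proves (c).
\end{proof}

Any length in $[\delta,1]$ can be rounded up to a scale in $\cR$ at the cost of a factor $\delta^{-\eta}$. So (a) and (c) imply that for $r\in\cR$,
\begin{equation}\label{spread}
\cE_r(\phi_i(E)\cap V)\lessapprox|V|^{\kappa/2}n(r)\quad\text{for every interval $V$ with }|V|\geq r.
\end{equation}

Put $s=\delta^{1/M}$, and let $q_j=n(s^{j+1})/n(s^j)$ be the amount of branching at level $j$. The heart of the proof is the following lemma.

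\begin{lem}\label{branch}
If $2\leq j\leq M-2$ and $q_j\geq s^{-\kappa/4}$, then $q_{j+1}\gtrapprox s^{-1}$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{localProp}, assuming Lemma \ref{branch}]
By (b) we have $n(s^2)\lessapprox s^{-2}$. So by (c),
\[
q_2q_3\cdots q_{j_0-1}\gtrapprox s^{2-\kappa j_0/2}\geq s^{-\kappa j_0/4}.
\]
There are only $j_0-2$ factors on the left. If $\eta$ is small, one of them is therefore at least $s^{-\kappa/4}$. Applying Lemma \ref{branch} repeatedly, we find that $q_j\gtrapprox s^{-1}$ for all $j_0\leq j\leq M-1$. Hence
\[
\delta^{-\alpha}=n(s^M)\gtrapprox s^{-(M-j_0)}=\delta^{-(1-j_0/M)}.
\]
Since $1-j_0/M>\alpha$, this is impossible when $\eta$ is small.
\end{proof}

\subsection{Proof of Lemma \ref{branch}}
Set
\[
r=s^j,\qquad w=s^{j+1},\qquad\rho=s^{j+2},\qquad\sigma=\rho\,n(\rho)/n(r).
\]
Since $j\geq2$, we have $r^2\leq\rho$. Write $X\prec Y$ if $[X:Y]\lessapprox1$. This relation is transitive, and it is preserved when both sets are dilated by the same factor.

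\medskip
\noindent\textbf{Step 1: Approximate groups on the squares of side $r$.}
Let $A$, $B$ and $\tilde E$ be the unions of the interiors of the $\rho$-cells that meet $\phi_1(E)$, $\phi_2(E)$ and $E$, respectively. Thus $\tilde E\subset A\times B$. The letters $I,I'$ will denote $r$-cells that meet $\phi_1(E)$, and $J,J'$ will denote $r$-cells that meet $\phi_2(E)$. By Lemma \ref{uniform}, there are $\lessapprox n(r)$ cells of each kind, and
\[
|A\cap I|,\ |B\cap J|\lessapprox\sigma,\qquad|\tilde E|\gtrapprox\sigma^2n(r)^2.
\]
So $\gtrapprox n(r)^2$ pairs $(I,J)$ satisfy $|\tilde E\cap(I\times J)|\gtrapprox\sigma^2$. Call these pairs \emph{rich}.

Choose points $x_I\in I\cap\phi_1(E)$ and $y_J\in J\cap\phi_2(E)$, and note that $(x_I,y_J)\in Q$. Put $\lambda=P_y/P_x$ and $\lambda_{IJ}=\lambda(x_I,y_J)$, so that $|\lambda_{IJ}|\approx1$. By Taylor's theorem, on $Q\cap(I\times J)$ the function
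\[
x+\lambda_{IJ}y-\frac{P(x,y)}{P_x(x_I,y_J)}
\]
is constant up to an error $\lessapprox r^2\leq\rho$. The set $P(E\cap(I\times J))$ has diameter $\lessapprox r$, so by (a) it meets $\lessapprox n(\rho)/n(r)$ cells of length $\rho$. Therefore the image of $\tilde E\cap(I\times J)$ under $(x,y)\mapsto x+\lambda_{IJ}y$ has measure $\lessapprox\sigma$.

For each rich pair, apply Theorem \ref{BSG} to $A\cap I$, $\lambda_{IJ}(B\cap J)$, and this image. We obtain a $K$-approximate group $H_{IJ}$ with $K\lessapprox1$, and open sets $A_{IJ}\subset A\cap I$ and $B_{IJ}\subset B\cap J$, such that
\begin{gather*}
|H_{IJ}|\approx|A_{IJ}|\approx|B_{IJ}|\approx\sigma,\\
A_{IJ}\text{ lies in a translate of }H_{IJ},\qquad B_{IJ}\text{ lies in a translate of }\lambda_{IJ}^{-1}H_{IJ}.
\end{gather*}
For the other pairs, put $A_{IJ}=B_{IJ}=\emptyset$.

\medskip
\noindent\textbf{Step 2: Going around a rectangle.}
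Let $G=\bigcup_{I,J}A_{IJ}\times B_{IJ}$. Then $G\subset A\times B$ and $|G|\gtrapprox\sigma^2n(r)^2\gtrapprox|A||B|$. By two applications of Cauchy--Schwarz, the set of $(x,x',y,y')$ with $\{x,x'\}\times\{y,y'\}\subset G$ has measure at least $|G|^4/(|A||B|)^2$. Sorting these quadruples by the cells that contain them, we get
\[
\sum_{I,I',J,J'}|A_{IJ}\cap A_{IJ'}|\,|A_{I'J}\cap A_{I'J'}|\,|B_{IJ}\cap B_{I'J}|\,|B_{IJ'}\cap B_{I'J'}|\gtrapprox\sigma^4n(r)^4.
\]
There are $\lessapprox n(r)^4$ terms, and every factor is $\lessapprox\sigma$. So for $\gtrapprox n(r)^4$ quadruples of cells, all four factors are $\gtrapprox\sigma$. By \eqref{spread}, at most half of these quadruples have $|x_I-x_{I'}|\leq\delta^{C\eta}$, provided $C=C(\alpha,\kappa)$ is large. (We have $\delta^{C\eta}\geq r$ because $\eta$ is small.) We can therefore fix $I,I',J$ with $|x_I-x_{I'}|\gtrapprox1$, and a family $\mathcal J$ of $\gtrapprox n(r)$ cells $J'$ for which all four factors are $\gtrapprox\sigma$.

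Put $H=H_{IJ}$, and for $y\in\phi_2(Q)$ define
\[
\tau(y)=\frac{\lambda(x_I,y)\,\lambda(x_{I'},y_J)}{\lambda(x_{I'},y)\,\lambda(x_I,y_J)}.
\]
Let $J'\in\mathcal J$. Apply Lemma \ref{cover}(ii) to $B_{IJ}\cap B_{I'J}$, $A_{I'J}\cap A_{I'J'}$, $B_{IJ'}\cap B_{I'J'}$ and $A_{IJ}\cap A_{IJ'}$, in that order. This gives
\begin{equation}\label{loop}
\tau(y_{J'})H=\frac{\lambda_{IJ'}\lambda_{I'J}}{\lambda_{I'J'}\lambda_{IJ}}H_{IJ}\ \prec\ \frac{\lambda_{IJ'}}{\lambda_{I'J'}}H_{I'J}\ \prec\ \frac{\lambda_{IJ'}}{\lambda_{I'J'}}H_{I'J'}\ \prec\ H_{IJ'}\ \prec\ H.
\end{equation}

\medskip
\noindent\textbf{Step 3: The curvature spreads the dilations out.}
We have $\tau\approx1$ and
\[
(\log\tau)'(y)=\int_{x_{I'}}^{x_I}\Omega_P(x,y)\,dx.
\]
By \eqref{hypP}, $\Omega_P$ has constant sign and $|\Omega_P|\geq\delta^\eta$. So $\tau$ is monotone, with $|\tau'|\gtrapprox1$.

Let $\nu$ be the law of $\tau(y_{J'})+u$, where $J'\in\mathcal J$ and $u\in[0,r]$ are uniform and independent. If $V$ is an interval of length $\ell$, then by \eqref{spread} the proportion of $J'\in\mathcal J$ with $\tau(y_{J'})\in V-[0,r]$ is $\lessapprox(\ell+r)^{\kappa/2}$. Hence
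\[
\nu(V)\lessapprox(\ell+r)^{\kappa/2}\min(1,\ell/r)\lesssim\ell^{\kappa/2}.
\]

The shift by $u$ is harmless. Indeed, $|A_{IJ}+(-\rho,\rho)|\leq3|A\cap I|\lessapprox|A_{IJ}|$, so Lemma \ref{cover} gives
\[
H\prec A_{IJ}-A_{IJ}\subset(-r,r),\qquad(-\rho,\rho)\prec A_{IJ}-A_{IJ}\subset H+H\prec H.
\]
Since $r^2\leq\rho$, it follows that $uH\prec H$ for all $u\in[0,r]$. By \eqref{loop} and \eqref{rules}, we have $tH\prec H$ for all $t\in\supp\nu$. Proposition \ref{ringProp}, with $\kappa/2$ in place of $\kappa$, now shows that
\[
L:=\max_{0\leq t\leq1}[tH:H]\lessapprox1.
\]

\medskip
\noindent\textbf{Step 4: Full branching.}
By (a), the part of $A$ in any $w$-cell has measure $\lessapprox\rho\,n(\rho)/n(w)$. Since $|A_{IJ}|\approx\sigma$, the set $A_{IJ}$ has a $w$-separated subset $D$ with
\[
\#D\gtrapprox n(w)/n(r)=q_j\geq s^{-\kappa/4}.
\]
If $\eta$ is small then $\#D>L$. Fix $L+1$ points of $D$.

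For each $t\in[0,1]$, the set $tD$ is covered by $L$ translates of $H$. So two of the fixed points, say $a>a'$, satisfy $t(a-a')\in H+H$. Some pair $(a,a')$ serves for a set of $t$ of measure at least $(L+1)^{-2}$. This means that $H+H$ has density $\gtrapprox1$ in $[0,a-a']$. As $a-a'\geq w$, it also has density $\gtrapprox1$ in some half-open interval $W$ of length $w$.

The translates of $(H+H)\cap W$ by the points of $D$ are disjoint, and they lie in a single translate of $H+H+H$. Therefore
\[
w\,\frac{n(w)}{n(r)}\lessapprox|H+H+H|\lessapprox\sigma=\rho\,\frac{n(\rho)}{n(r)}.
\]
That is, $q_{j+1}=n(\rho)/n(w)\gtrapprox w/\rho=s^{-1}$. \qed

\section{Expansion for analytic functions}\label{analyticSec}
To prove Theorems \ref{mainThm} and \ref{dimThm}, it remains to find a square on which \eqref{hypP} holds. Implicit constants in this section may depend on $P$, $\alpha$ and $\kappa$.

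\subsection{Avoiding the degenerate set}
The function $(P_xP_y)^2\Omega_P$ is a polynomial in the derivatives of $P$. So
\[
F=P_xP_y\cdot(P_xP_y)^2\Omega_P
\]
is defined and analytic on all of $U$. On $[0,1]^2$, each of $|P_x|$, $|P_y|$ and $|\Omega_P|$ is $\gtrsim|F|$ wherever $F\neq0$. The following fact is classical.

\begin{lem}\label{special}
If $P$ is analytic (resp.~polynomial) and $F\equiv0$, then $P$ is an analytic (resp.~polynomial) special form.
\end{lem}
\begin{proof}
The case $P_xP_y\equiv0$ is trivial. Otherwise, let $V$ be a component of $\{P_xP_y\neq0\}$. Since $\Omega_P=0$ on $V$, the function $\partial_x\log|P_x/P_y|$ is locally a function of $x$ alone. Analytic continuation along the real line is single-valued, so it is one analytic function of $x$ throughout $V$. The same applies in $y$. Integrating, we get $P_x/P_y=a'(x)/b'(y)$ on $V$, with $a,b$ analytic and $a',b'$ non-vanishing. Hence $P$ is locally, and for the same reason globally on $V$, an analytic function of $a(x)+b(y)$.

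Now take the preimages under $a$ and $b$ of two short $N$-term arithmetic progressions with the same step. They form an $N\times N$ grid in $V$ on which $P$ takes fewer than $2N$ values. If $P$ is a polynomial, Theorem \ref{ERthm} applies.
\end{proof}

The next lemma is a standard sublevel set argument. It takes the place of stratification and \L{}ojasiewicz's inequality.

\begin{lem}\label{sublevel}
Suppose $F\not\equiv0$, and let $0<\kappa\leq1$. There is $\gamma=\gamma(F,\kappa)\in(0,1]$ with the following property. If $\mu_1,\mu_2$ are measures on $[0,1]$ with $\mu_i(J)\leq|J|^\kappa$ for all intervals $J$, then
\[
(\mu_1\times\mu_2)(\{|F|\leq s\})\lesssim s^\gamma\qquad(0<s<1).
\]
\end{lem}
\begin{proof}
Put $\theta=\kappa/3$. For any fixed smooth function $G$ on $[0,1]^2$, we claim that
\begin{equation}\label{oneStep}
(\mu_1\times\mu_2)\big(\{|G|\leq s,\ \max(|G_x|,|G_y|)\geq s^\theta\}\big)\lesssim s^\theta.
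\end{equation}
By symmetry, it suffices to treat the part where $|G_x|\geq s^\theta$. Fix $y$, and cut $[0,1]$ into $O(s^{-\theta})$ intervals on which $G_x$ varies by at most $s^\theta/2$. In each of them, the set in question is confined to an interval of length $4s^{1-\theta}$. Its total $\mu_1$-measure is thus $\lesssim s^{\kappa(1-\theta)-\theta}\leq s^\theta$. Integrating in $y$ proves the claim.

By analyticity and compactness, there are $k\geq1$ and $c>0$ such that at every point of $[0,1]^2$, some derivative of $F$ of order at most $k$ has absolute value at least $c$. We may assume that $s^{\theta^k}<c$. At a point where $|F|\leq s$, let $i$ be the least order for which some derivative of order $i$ exceeds $s^{\theta^i}$ in absolute value. Then $1\leq i\leq k$. The point lies in the set \eqref{oneStep} for a derivative $G$ of order $i-1$, with $s^{\theta^{i-1}}$ in place of $s$. The lemma follows with $\gamma=\theta^k$.
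\end{proof}

\subsection{Proof of Theorem \ref{mainThm}}
Let $\eta_0=\eta_0(\alpha,\kappa)$ be the exponent from Proposition \ref{localProp}. By Lemma \ref{special} we have $F\not\equiv0$, so Lemma \ref{sublevel} provides an exponent $\gamma$. Put
\[
\eps=\eta_0/2,\qquad\eta=\gamma\eta_0/40,\qquad s=\delta^{\eta_0/10}.
\]
Apply Lemma \ref{sublevel} to Lebesgue measure on $A$ and on $B$, each divided by $\delta^{1-\alpha-\eta}$. It shows that the part of $A\times B$ where $|F|\leq s$ has measure $\lesssim\delta^{2-2\alpha+2\eta}$. For small $\delta$ this is at most $|E|/2$.

Divide $[0,1]^2$ into $O(s^{-2})$ squares on which $F$ varies by at most $s/4$. One of them, $Q$, contains a point where $|F|>s$ and satisfies $|E\cap Q|\gtrsim s^2|E|$. At all points of $[0,1]^2$ within $2\delta$ of $Q$ we have $|F|\geq s/2$, and hence $|P_x|,|P_y|,|\Omega_P|\gtrsim s$. Moreover, by \eqref{ABnoncon},
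\[
\cE_\delta(E\cap Q)\gtrsim\delta^{-2\alpha+\eta_0/5+\eta},\qquad\cE_\delta(E\cap S)\lesssim r^{2\kappa}\delta^{-2\alpha-2\eta},\qquad\cE_\delta(A),\ \cE_\delta(B)\lesssim\delta^{-\alpha-\eta},
\]
for every square $S$ of side $r\geq\delta$. So Proposition \ref{localProp} applies to $E\cap Q$, and the large image must be the third one:
\[
\cE_\delta(P(E\cap Q))>\delta^{-\alpha-\eta_0}.
\]
Since $E$ is a union of squares of side $\delta$, each point of $P(E\cap Q)$ lies in an interval of length $\gtrsim s\delta$ that is contained in $P(E)$. Hence $|P(E)|\gtrsim s\delta^{1-\alpha-\eta_0}=\delta^{1-\alpha-9\eta_0/10}$, which exceeds $\delta^{1-\alpha-\eps}$ for small $\delta$. \qed

\subsection{Proof of Theorem \ref{dimThm}}
Let $\eta$ be the exponent from Proposition \ref{localProp} with $\kappa=\alpha$, and put $c=\min(\eta/5,\alpha/2)$. By Frostman's lemma \cite[Theorem 8.8]{Mat}, there are non-zero measures $\mu_1,\mu_2$, supported on compact subsets of $A$ and $B$, with $\mu_i(J)\leq|J|^{\alpha-c}$ for all intervals $J$. Let $\mu=\mu_1\times\mu_2$. By Lemmas \ref{special} and \ref{sublevel}, the set $\{F=0\}$ is $\mu$-null. So there is a closed square $Q\subset[0,1]^2$ with $\mu(Q)>0$ on which $F$ does not vanish. Implicit constants may now depend on $Q$ and $\mu$.

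Suppose that $\dim P(A\times B)<\alpha+c$. Cover $P(A\times B)$ by short dyadic intervals $I$ with $\sum|I|^{\alpha+c}\leq1$, and pigeonhole their lengths. For arbitrarily small $\delta$, we obtain a union $Z$ of at most $\delta^{-\alpha-c}$ cells of length $\delta$ with
\[
\mu(Q\cap P^{-1}(Z))\gtrsim|\log\delta|^{-2}.
\]
Delete from $Q\cap P^{-1}(Z)$ every point whose $i$-th coordinate, for $i=1$ or $2$, lies in a $\delta$-cell of $\mu_i$-measure less than $\delta^{\alpha+2c}$. Each horizontal or vertical slice of $Q\cap P^{-1}(Z)$ meets $O(\delta^{-\alpha-c})$ cells, so the deleted points have measure $O(\delta^c)$.

Let $E$ be the remaining set. Then $\cE_\delta(E)\gtrsim|\log\delta|^{-2}\delta^{-2\alpha+2c}$. For $i=1,2$ and every interval $V$ of length $r\geq\delta$, we have $\cE_\delta(\phi_i(E)\cap V)\lesssim r^{\alpha-c}\delta^{-\alpha-2c}$. Thus \eqref{hypP} and \eqref{hypE} hold for small $\delta$, while each of the three images of $E$ meets $\lesssim\delta^{-\alpha-2c}$ cells. This contradicts Proposition \ref{localProp}. \qed

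\section{Curved webs and energy dispersion}\label{webSec}
\subsection{Proof of Theorem \ref{webThm}}
Let $\eta$ be the exponent from Proposition \ref{localProp} with parameters $\alpha/2$ and $\min(\kappa,1)$, and put $c=\eta/2$. Implicit constants may depend on $U_0$ and on the $\phi_i$.

Cover $U_0$ by finitely many compact sets $V\subset U$, each of which is mapped diffeomorphically by $\Phi=(\phi_1,\phi_2)$ onto a square $Q$ of side at most 1. For one of them, $|X\cap V|\gtrsim|X|$. After adding constants to $\phi_1$ and $\phi_2$, we may assume that $Q\subset[0,1]^2$. Put $P=\phi_3\circ\Phi^{-1}$ and $E=\Phi(X\cap V)$.

By hypothesis, $P_x$, $P_y$ and $\Omega_P$ do not vanish on $Q$, so \eqref{hypP} holds for small $\delta$. Since $\Phi$ is bi-Lipschitz on $V$, so does \eqref{hypE}. Hence $\cE_\delta(\phi_i(X))>\delta^{-\alpha/2-\eta}$ for some $i$. The set $\phi_i(X)$ is a union of intervals of length $\gtrsim\delta$, so $|\phi_i(X)|\gtrsim\delta^{1-\alpha/2-2c}$. This gives the theorem for small $\delta$. \qed

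\subsection{Energy dispersion}
\begin{cor}\label{energy}
Given $0<\kappa\leq\alpha<1$, there is $\eps>0$ such that the following is true for all $\delta$ small in terms of $\alpha$ and $\kappa$. Let $P$ and $Q$ satisfy \eqref{hypP} with $\eps$ in place of $\eta$. Let $A\times B\subset Q$, where $\cE_\delta(A\cap J)$ and $\cE_\delta(B\cap J)$ are at most $|J|^\kappa\delta^{-\alpha-\eps}$ for every interval $J$ of length at least $\delta$. Then
\[
\cE_\delta\big(\{(p,p')\in(A\times B)^2\colon P(p)=P(p')\}\big)\leq\delta^{-3\alpha+\eps}.
\]
\end{cor}
\begin{proof}
Take $\eps=\eta/10$, with $\eta$ from Proposition \ref{localProp}. For a $\delta$-cell $I$, put $m(I)=\cE_\delta((A\times B)\cap P^{-1}(I))$. It suffices to bound $\sum_Im(I)^2$. Each planar cell is counted by $O(\delta^{-\eps})$ of the $m(I)$, so $\sum_Im(I)\lesssim\delta^{-2\alpha-3\eps}$. If $x$ lies in a given cell and $P(x,y)\in I$, then $y$ is confined to an interval of length $O(\delta^{1-2\eps})$. So $m(I)\lesssim\delta^{-\alpha-3\eps}$.

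The cells with $m(I)<\delta^{-\alpha+5\eps}$ contribute $O(\delta^{-3\alpha+2\eps})$. Let $Z$ be the union of the other cells, of which there are $O(\delta^{-\alpha-8\eps})$. All three images of $E=(A\times B)\cap P^{-1}(Z)$ are small, and $E$ satisfies the second condition in \eqref{hypE}. Proposition \ref{localProp} therefore forces $\cE_\delta(E)<\delta^{-2\alpha+\eta}$. So the cells in $Z$ contribute $\lesssim\delta^{-\alpha-4\eps}\cE_\delta(E)\leq\delta^{-3\alpha+6\eps}$.
\end{proof}

In \cite[Proposition 3.4]{RZ}, the curvature hypothesis is replaced by lower bounds for $|P_{xy}|$ and $|K_P|$, where $K_P=\nabla P\wedge\nabla(P_xP_y/P_{xy})$. Direct differentiation gives $(P_xP_y)^2|\Omega_P|=P_{xy}^2|K_P|$. That proposition thus follows from Corollary \ref{energy}, after dividing $\eps$ by an absolute constant.

\begin{thebibliography}{99}
\bibitem{Bl} W. Blaschke. \emph{Einf\"uhrung in die Geometrie der Waben}. Birkh\"auser, 1955.

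\bibitem{B03} J. Bourgain. On the Erd\H{o}s--Volkmann and Katz--Tao ring conjectures. \emph{Geom. Funct. Anal.} 13: 334--365, 2003.

\bibitem{B10} J. Bourgain. The discretized sum-product and projection theorems. \emph{J. Anal. Math.} 112: 193--236, 2010.

\bibitem{BKT} J. Bourgain, N. Katz, and T. Tao. A sum-product estimate in finite fields, and applications. \emph{Geom. Funct. Anal.} 14: 27--57, 2004.

\bibitem{DO} C. Demeter and W. O'Regan. New discretised polynomial expander and incidence estimates. {\tt arXiv:2601.01264}, 2026.

\bibitem{EM} G. A. Edgar and C. Miller. Borel subrings of the reals. \emph{Proc. Amer. Math. Soc.} 131: 1121--1129, 2003.

\bibitem{ER} G. Elekes and L. R\'onyai. A combinatorial problem on polynomials and rational functions. \emph{J. Combin. Theory Ser. A} 89: 1--20, 2000.

\bibitem{GKZ} L. Guth, N. Katz, and J. Zahl. On the discretized sum-product problem. \emph{Int. Math. Res. Not.} 2021(13): 9769--9785, 2021.

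\bibitem{Ka} R. Kaufman. On Hausdorff dimension of projections. \emph{Mathematika} 15: 153--155, 1968.

\bibitem{KS} T. Keleti and P. Shmerkin. New bounds on the dimensions of planar distance sets. \emph{Geom. Funct. Anal.} 29: 1886--1948, 2019.

\bibitem{LPPS} J. Li, M.-Q. Pham, T. Pham, and C.-Y. Shen. Explicit dimension expansion for analytic maps and spectral averaging for Jacobi operators with singular site laws. {\tt arXiv:2611.41745}, 2026.

\bibitem{Mat} P. Mattila. \emph{Geometry of sets and measures in Euclidean spaces}. Cambridge University Press, 1995.

\bibitem{OSW} W. O'Regan, P. Shmerkin, and H. Wang. Simple proofs of discretised projection theorems. {\tt arXiv:2511.21656}, 2025.

\bibitem{Or} T. Orponen. On the distance sets of Ahlfors--David regular sets. \emph{Adv. Math.} 307: 1029--1045, 2017.

\bibitem{Ph} M.-Q. Pham. On Hausdorff dimensions of $k$-point configuration sets and Elekes--R\'onyai type theorems. {\tt arXiv:2603.03567}, 2026.

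\bibitem{RZ} O. E. Raz and J. Zahl. On the dimension of exceptional parameters for nonlinear projections, and the discretized Elekes--R\'onyai theorem. \emph{Geom. Funct. Anal.} 34: 209--262, 2024. {\tt arXiv:2108.07311}.

\bibitem{Shm} P. Shmerkin. A nonlinear version of Bourgain's projection theorem. \emph{J. Eur. Math. Soc.} 25: 4155--4204, 2023.

\bibitem{T} T. Tao. Product set estimates for non-commutative groups. \emph{Combinatorica} 28: 547--594, 2008.
\end{thebibliography}
\end{document}
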